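\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact minimal conductivity of graphene with ripples, topological defects and disordered edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero energy transport problem of a graphene sheet, in the continuum Dirac description, for arbitrary curvature, valley mixing gauge fields and position dependent edge conditions. No average or expansion in the disorder is made. A simply connected sample between two contacts has exactly the transmission eigenvalues of a clean ribbon of the same conformal shape. For any other topology the conductance differs from Ohm's law with $\sigma=4e^2/\pi h$ by at most $2be^2/h$, where the integer $b$ depends only on the topology of the sample and its contacts. Both results are sharp. In particular the minimal conductivity does not depend on the density of pentagons and heptagons.
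\end{abstract}

\maketitle

\section{Introduction}

Neutral graphene conducts although its density of states vanishes \cite{exp05}. In a clean sample of length $L$ and width $W\gg L$ the current is carried by evanescent modes. They give a conductivity $\sigma_0=4e^2/\pi h$ and a Fano factor $1/3$ \cite{K06,T06}, and values close to these have been measured in short devices \cite{expshort}.

Real sheets are corrugated and contain defective rings. Cortijo and Vozmediano \cite{CV} described a random array of pentagons and heptagons by the Dirac equation on a curved surface, where the defects produce a gauge field and a Fermi velocity with long range correlations. From the saddle point of a replica sigma model they obtained a Drude conductivity inversely proportional to the density of defects. They left open whether quantum corrections bring this value to $\sigma_0$.

Much is known about gauge field disorder in a flat sheet without edges. The bulk conductivity was found to be $\sigma_0$ for Abelian and non-Abelian fields in refs.~\cite{L94,Ts95,OGM06}; interactions are discussed in ref.~\cite{XCF}. Schuessler {\it et al.} \cite{S09} showed that in a single valley a vector potential leaves the counting statistics of each sample unchanged. Hannes and Titov \cite{HT} extended the argument, a nonunitary gauge transformation, to the matrix fields of few-layer graphene. These two works are the closest to ours. Both treat a rectangle with $W\gg L$ and replace its edges by periodic boundary conditions.

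The role of geometry has been studied separately. Clean flakes of other shapes were solved by conformal mapping for particular edges \cite{KG08,RRW}. The Weyl symmetry of the curved sheet was stressed in ref.~\cite{I11}, and a disorder averaged calculation found no effect of random lattice deformations on the minimal conductivity \cite{SSZ}. These methods do not determine the conductance of a finite flake whose defects and edges both mix the valleys, because the transformation that removes the gauge field in the bulk changes the condition at the edge.

In this work we solve that problem for every realization of the disorder. We use the fact that the zero modes can be multiplied by holomorphic functions on a doubled surface, whatever the defects and the edges are. For a simply connected sample this gives all the transmission eigenvalues at any aspect ratio. Apart from the conformal shape, they depend on the disorder through a single phase. For any other topology it fixes the conductance and all the current cumulants up to an error that does not grow with the size of the sample or the number of defects. The question left open in ref.~\cite{CV} is then settled: with ideal contacts the conductivity of the model is $\sigma_0$ at every length scale.

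The model is defined in Section~\ref{model}. In Section~\ref{modes} we describe its zero modes and relate them to the transmission eigenvalues. Section~\ref{count} contains the counting argument and the results, which are discussed in Section~\ref{disc}. Four technical statements are proved in Appendix~\ref{app}.

\section{The model}
\label{model}

The sample is a compact oriented surface $\Sigma$ with piecewise smooth boundary and an arbitrary metric. In a local isothermal coordinate $z=x+iy$ the metric is $e^{\Lambda}|dz|^2$. The Dirac Hamiltonian, including the spin connection, is \cite{H74}
\begin{equation}
H=\hbar v_F\,e^{-3\Lambda/4}\,\boldsymbol{\sigma}\cdot(-i\nabla-\mathbf{A})\,e^{\Lambda/4}.
\label{H}
\end{equation}
It describes a local Fermi velocity $v_Fe^{-\Lambda/2}$. The components of $\mathbf A$ are arbitrary Hermitian $N\times N$ matrices. We take $N$ even. For monolayer graphene $N=2$ counts the valleys, on which the Pauli matrices $\boldsymbol\tau$ act.

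A pentagon or heptagon contributes a logarithm to $\Lambda$ and a valley mixing flux to $\mathbf A$, and the holonomies of different defects need not commute \cite{GGV,LC}. We spread the curvature and the flux of each defect over a core with any smooth profile. The field $\mathbf A$ may also contain strain fields and a real magnetic field.

Let $\psi=(\psi_+,\psi_-)$ be $e^{\Lambda/4}$ times the wave function, split according to the eigenvalue of $\sigma_z$. At zero energy
\begin{equation}
(\partial_{\bar z}-iA_{\bar z})\psi_+=0,\qquad(\partial_z-iA_z)\psi_-=0,\qquad A_{\bar z}=A_z^\dagger=\tfrac12(A_x+iA_y).
\label{zero}
\end{equation}
The quantities $\psi_+(dz)^{1/2}$, $\psi_-(d\bar z)^{1/2}$ and $|\psi|^2|dz|$ do not depend on the coordinate. Only the conformal class of the metric remains in the problem.

The boundary contains two disjoint contacts $C_0$ and $C_1$, each a finite union of arcs and closed curves. Every connected piece of $\Sigma$ touches both. The rest of the boundary consists of insulating edges, which may include the rims of holes. Near the boundary we use conformal coordinates that straighten it. In them an edge lies on the real axis with the sample above it, and contacts meet edges at right angles. On the edges we impose
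\begin{equation}
\psi_-=B\,\psi_+ .
\label{edge}
\end{equation}
Here $B$ is a Hermitian matrix, so that the normal current $2\,{\rm Im}\,\psi_+^\dagger\psi_-$ vanishes. It has $N/2$ positive and $N/2$ negative eigenvalues and otherwise varies freely along the edge. We assume $\mathbf A$ and $B$ to be smooth up to the boundary in these coordinates. At a corner of any angle this holds, for instance, if $\mathbf A=0$ and $B$ is constant in an arbitrarily small neighborhood.

The general time reversal invariant edge of graphene \cite{AB} corresponds to
\begin{equation}
B=\frac{\boldsymbol\nu\cdot\boldsymbol\tau-\cos\theta}{\sin\theta},\qquad|\boldsymbol\nu|=1 .
\label{ABedge}
\end{equation}
This includes armchair edges, mass confinement and reconstructed zigzag edges \cite{vO}. Edge disorder is modeled by letting the parameters depend on position, as in ref.~\cite{W18}. The ideal zigzag edge, $\sin\theta=0$, is excluded, although it can be approached arbitrarily closely.

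The contacts are ideal, in the usual sense of heavily doped leads \cite{T06}. Consider the square integrable spinors on $C_0\cup C_1$, with
\begin{equation}
\langle\phi,\psi\rangle=\langle\phi,\psi\rangle_0+\langle\phi,\psi\rangle_1,\qquad
\langle\phi,\psi\rangle_j=\int_{C_j}\phi^\dagger\psi\,|dz| .
\end{equation}
Let $J=\boldsymbol\sigma\cdot\mathbf n$, with $\mathbf n$ the inward normal. The parts of $\psi$ with $J=1$ and $J=-1$ are the incoming and outgoing amplitudes. They are related by the scattering matrix $S$, and with the spin degeneracy included the conductance is
\begin{equation}
G=\frac{2e^2}{h}\sum_nT_n,\qquad S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix},
\end{equation}
where $T_n$ are the eigenvalues of $t^\dagger t$.

We will compare $G$ with the conductance of a classical film of unit conductivity on the same surface,
\begin{equation}
g=\int_\Sigma|\nabla u|^2\,dx\,dy .
\label{g}
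\end{equation}
The potential $u$ is harmonic, equals $0$ on $C_0$ and $1$ on $C_1$, and has zero normal derivative on the edges. The number $g$ is conformally invariant and equals $W/L$ for a rectangle.

\section{Zero modes at fixed disorder}
\label{modes}

We treat the edges by the method of images, as in boundary conformal field theory \cite{Cardy}. Glue to $\Sigma$ a mirror copy along the edges only, and call the result $\tS$. It is a Riemann surface with coordinate $z$ on the first sheet and $\bar z$ on the second. Its boundary consists of circles formed by the doubled contacts, which we still call $C_0$ and $C_1$. The potential $u$ extends by reflection to a harmonic function on $\tS$, with flux $2g$ through $C_1$.

Let $b$ be the first Betti number of $\tS$, that is, its number of independent cycles. A planar flake with $c$ contact arcs on its outer rim and $k$ holes has a double of Euler characteristic $2(1-k)-c$. Hence
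\begin{equation}
b=c-1+2k .
\label{b}
\end{equation}
The usual two terminal flake has $b=1$. A tube contacted at its ends has $b=2$, since $\tS$ is then a pair of annuli. Pentagons and heptagons do not contribute to $b$.

A function $f$ on $\tS$ is a pair $(f_+,f_-)$ of functions on $\Sigma$ that agree on the edges. We let it act on spinors by
\begin{equation}
f\psi=(f_+\psi_+,\,f_-\psi_-).
\label{action}
\end{equation}
If $f$ is holomorphic on $\tS$, then $\partial_{\bar z}f_+=\partial_zf_-=0$. The action (\ref{action}) therefore preserves both (\ref{zero}) and (\ref{edge}), for every $\mathbf A$ and $B$. This is the symmetry that we will use.

Let $\cH$ be the closure of the contact values of the continuous solutions of (\ref{zero}) and (\ref{edge}), and let $P$ be the orthogonal projector on $\cH$. For a continuous function $f$ on $\partial\tS$ we write $\hat f$ for the operator $Pf$ restricted to $\cH$. The index of an operator is the dimension of its kernel minus that of its cokernel. It is additive under products, and it is unchanged by compact perturbations and by continuous deformations among Fredholm operators. Appendix~\ref{app} proves the following.

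\begin{enumerate}
\item[(i)] There are $N$ continuous solutions $e_j$ such that the elements of $\cH$ are exactly the sums $\sum_jf_je_j$, with unique $f_j$ in the Hardy space $H^2(\tS)$. (This is the $L^2$ closure of the boundary values of functions holomorphic in $\tS$ and continuous up to its boundary.)
\item[(ii)] $\cH^\perp=J\cH$, and $\cH$ is the graph of a unitary operator $S$.
\item[(iii)] The commutator $[P,f]$ is compact. If $f$ has no zeros on $\partial\tS$, then $\ind\hat f=-Nw(f)$, where $w(f)$ is the total winding number of $f$ along the positively oriented boundary.
\item[(iv)] $S$ varies continuously in norm under smooth deformations of $\mathbf A$ and $B$, and $\ind r=0$.
\end{enumerate}
The parity of $N$ and the signature of $B$ are used only to prove $\ind r=0$.

Now let $\epsilon=-1$ on $C_0$ and $\epsilon=1$ on $C_1$, and put $K=\hat\epsilon$. The map $a\mapsto(a+Sa)/\sqrt2$ identifies the incoming amplitudes unitarily with $\cH$. Under this identification $K=\frac12(\epsilon+S^\dagger\epsilon S)$. With $K'=\frac12(\epsilon-S^\dagger\epsilon S)$ we have the usual algebra of a pair of projections \cite{ASS},
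\begin{equation}
KK'=-K'K,\qquad 1-K^2=K'^2=\tfrac14[S,\epsilon]^\dagger[S,\epsilon]=t^\dagger t\oplus t'^\dagger t' .
\label{KK}
\end{equation}

By (iii) the operator $1-K^2=P\epsilon(1-P)\epsilon P$ is compact. Thus $K$ has an orthonormal basis of eigenvectors, and its eigenvalues accumulate only at $\pm1$. The values $\pm1$ do not occur. An eigenvector with such an eigenvalue would vanish on a whole contact, and then everywhere by (i). We write the eigenvalues as $\tanh\lambda_n$. The eigenvalue equation reads
\begin{equation}
\langle\phi,\psi_n\rangle_1=e^{2\lambda_n}\langle\phi,\psi_n\rangle_0\qquad\text{for all }\phi\in\cH ,
\label{eig}
\end{equation}
and the $\psi_n$ are orthogonal on each contact separately. The set $\{\lambda_n\}$ is symmetric about zero, because $K'$ is injective and anticommutes with $K$.

Finally, $r^\dagger r=1-t^\dagger t$ and $rr^\dagger=1-t't'^\dagger$ have the same nonzero eigenvalues. By (iv) their kernels also have the same dimension. The two blocks in (\ref{KK}) thus have the same spectrum, and
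\begin{equation}
\{\sech^2\lambda_n\}=\text{the set }\{T_n\}\text{ with every multiplicity doubled}.
\label{double}
\end{equation}

\section{Counting the transmission channels and results}
\label{count}

Fix a real $a$ and $s>0$, and let $\mathcal N$ be the number of $\lambda_n$ in $[a,a+s)$. We will determine $\mathcal N$ with the help of a meromorphic function $\Theta$ on $\tS$ such that
\begin{equation}
|\Theta|=1\ \text{ on }C_0,\qquad|\Theta|=e^s\ \text{ on }C_1 .
\label{Theta}
\end{equation}
Functions of locally constant boundary modulus are a classical tool in extremal problems and in estimates of singular values \cite{Ahl,FM}.

Let $Z$ and $Q$ be the numbers of zeros and poles of $\Theta$. We first show that it can be chosen with
\begin{equation}
Z+Q\le b .
\label{ZQ}
\end{equation}
It is enough to treat a connected $\tS$. Glue it to its own mirror image along the contacts. The result is a closed surface of genus $b$ with a reflection $\rho$. Define a line bundle on it, trivial on each half, with transition function $1$ across $C_0$ and $e^s$ across $C_1$. This bundle has degree zero.

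By the Riemann--Roch theorem the bundle has a nonzero meromorphic section whose only possible pole has order at most $b$ and lies at a chosen point of $\partial\tS$. The section then has at most $b$ zeros. Let it equal $p$ on $\tS$ and $q$ on the other half. The function $\Theta=p/\overline{q\circ\rho}$ satisfies (\ref{Theta}), and so it has no zeros or poles on the boundary. Each interior zero or pole comes from a zero of $p$ or $q$. This proves (\ref{ZQ}).

Let $w_0$ and $w_1$ be the winding numbers of $\Theta$ along the two contacts, so that $2\pi w_j$ is the outward flux of $\nabla\ln|\Theta|$ through $C_j$. The argument principle, and Green's identity for $u$ and $\ln|\Theta|$, give
\begin{equation}
w_0+w_1=Z-Q,\qquad w_1=\frac{sg}{\pi}+\sum_{\rm zeros}u-\sum_{\rm poles}u .
\label{wind}
\end{equation}

Let $\cH_{\ge a}$ and $\cH_{<a}$ be the closed spans of the $\psi_n$ with $\lambda_n\ge a$ and $\lambda_n<a$, and let $\Pi_{\ge a}$ and $\Pi_{<a}$ project on them. By (\ref{eig}), a nonzero $\psi$ obeys
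\begin{equation}
\|\psi\|_1\ge e^a\|\psi\|_0\ \text{ if }\psi\in\cH_{\ge a},\qquad
\|\psi\|_1<e^a\|\psi\|_0\ \text{ if }\psi\in\cH_{<a}.
\label{ineq}
\end{equation}

For every $a$ the difference $\Pi_{\ge a}-(1+K)/2$ is compact, and $(1+\epsilon)/2$ is the indicator function of $C_1$. By (iii), the operator $\Pi_{\ge a}\hat\Theta\,\Pi_{\ge a}+\Pi_{<a}$ then differs by a compact operator from $\hat f$, where $f=\Theta$ on $C_1$ and $f=1$ on $C_0$. Hence $\Pi_{\ge a}\hat\Theta$ has index $-Nw_1$ on $\cH_{\ge a}$. In the same way $\Pi_{<a}\hat\Theta$ has index $-Nw_0$ on $\cH_{<a}$.

Consider now the operators
\begin{equation}
Y=\Pi_{\ge a+s}\hat\Theta:\ \cH_{\ge a}\to\cH_{\ge a+s},\qquad
Y'=\Pi_{<a+s}\hat\Theta:\ \cH_{<a}\to\cH_{<a+s}.
\end{equation}
The projection of $\cH_{\ge a}$ on $\cH_{\ge a+s}$ has index $\mathcal N$, and the inclusion of $\cH_{<a}$ in $\cH_{<a+s}$ has index $-\mathcal N$. Therefore
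\begin{equation}
\ind Y=\mathcal N-Nw_1,\qquad\ind Y'=-\mathcal N-Nw_0 .
\label{indY}
\end{equation}

These indices can also be bounded directly. By (i), the elements $\psi\in\cH$ whose coefficients $f_j$ cancel the poles of $\Theta$ form a subspace of codimension $NQ$, and for them $\Theta\psi\in\cH$. Suppose that a nonzero $\psi$ of this kind lies in the kernel of $Y$. Then $\Theta\psi\in\cH_{<a+s}$, and (\ref{Theta}) and (\ref{ineq}) give $e^s\|\psi\|_1<e^{a+s}\|\psi\|_0$. This contradicts $\psi\in\cH_{\ge a}$. Thus $\ind Y\le\dim\ker Y\le NQ$. Exchanging the two inequalities in (\ref{ineq}) gives $\ind Y'\le NQ$. With (\ref{indY}) and the first of eqs.~(\ref{wind}) we obtain
\begin{equation}
N(w_1-Z)\le\mathcal N\le N(w_1+Q).
\label{sandwich}
\end{equation}
Since $0\le u\le1$, the second of eqs.~(\ref{wind}) and the bound (\ref{ZQ}) yield
\begin{equation}
\Big|\mathcal N-\frac{Ng\,s}{\pi}\Big|\le Nb .
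\label{counting}
\end{equation}
Neither $\mathbf A$ nor $B$ appears in this inequality.

\subsection{Samples of any topology}

Let $m(\lambda)$ be the number of channels with $T_n>\sech^2\lambda$. By (\ref{double}) it is half the number of $\lambda_n$ in $(-\lambda,\lambda)$. Equation (\ref{counting}) then gives
\begin{equation}
\Big|m(\lambda)-\frac{Ng\lambda}{\pi}\Big|\le\frac{Nb}{2}\qquad\text{for all }\lambda>0 .
\label{dorokhov}
\end{equation}
A constant density in $\lambda$ is the distribution of a diffusive wire \cite{Dor}. Here each sample follows it to within $Nb/2$ channels.

For a continuously differentiable $\varphi$ with $\varphi(0)=0$ we have
$\sum_n\varphi(T_n)=-\int_0^\infty m(\lambda)\,d\varphi(\sech^2\lambda)$. It follows that
\begin{equation}
\Big|\sum_n\varphi(T_n)-\frac{Ng}{\pi}\int_0^\infty\varphi(\sech^2\lambda)\,d\lambda\Big|\le\frac{Nb}{2}\int_0^1|\varphi'(T)|\,dT .
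\label{linear}
\end{equation}
This covers every cumulant of the current. The choice $\varphi=T$ with $N=2$ is our first result:
\begin{equation}
\boxed{\ \Big|G-\frac{4e^2}{\pi h}\,g\Big|\le\frac{2e^2}{h}\,b\ }
\label{main1}
\end{equation}
for every metric, gauge field and edge condition of Section~\ref{model}. The choice $\varphi=T(1-T)$ shows that the Fano factor is $1/3+O(b/g)$.

\subsection{Simply connected samples}

Suppose that $\Sigma$ is a topological disc and each contact is a single arc. Then $\tS$ is an annulus, and the harmonic conjugate $v$ of $u$ has period $2g$. The function
\begin{equation}
\Theta=\exp[\pi(u+iv)/g]
\end{equation}
is single valued. It satisfies (\ref{Theta}) with $s=\pi/g$, $Z=Q=0$ and $w_1=1$.

Multiplication by $\Theta$ maps $\cH$ onto itself. It preserves $\langle\,,\rangle_0$ and multiplies $\langle\,,\rangle_1$ by $e^{2\pi/g}$. By (\ref{eig}) it is a ladder operator: it maps the eigenspace of $\lambda$ onto that of $\lambda+\pi/g$. By (\ref{sandwich}) each period contains exactly $N$ eigenvalues. Hence
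\begin{equation}
\{\lambda_n\}=\{\pi(n+\alpha_j)/g:\ n\in\mathbb Z,\ j=1,\dots,N\},
\label{ladder}
\end{equation}
with offsets $\alpha_j$ defined modulo one.

The spectrum is symmetric, so the offsets different from $0$ and $1/2$ come in pairs $\pm\alpha$. The offset $0$ occurs an even number of times by (\ref{double}). Since $N$ is even, so does $1/2$. All the offsets can thus be grouped in pairs $\pm\alpha$, and by (\ref{double}) the $T_n$ are obtained by keeping one ladder from each pair. For graphene this is our second result:
\begin{equation}
\boxed{\ T_n=\frac{1}{\cosh^2[\pi(n+\alpha)/g]},\qquad n\in\mathbb Z,\ }
\label{main2}
\end{equation}
with a single sample dependent number $\alpha\in[0,1/2]$.

Every value of $\alpha$ is already realized without disorder. Take a flat rectangle with $\mathbf A=0$, and constant matrices $B=\boldsymbol\nu\cdot\boldsymbol\tau$ at $y=0$ and $B'=\boldsymbol\nu'\cdot\boldsymbol\tau$ at $y=W$. The chart of the upper edge is rotated by $\pi$, so in the coordinate $z$ its condition reads $\psi_-=-B'\psi_+$. The modes $(e^{\kappa z}\chi,\,e^{\kappa\bar z}B\chi)$ satisfy it when $-B'B\chi=e^{2i\kappa W}\chi$. They have $\lambda=\kappa L$, which gives (\ref{main2}) with $\cos2\pi\alpha=-\boldsymbol\nu\cdot\boldsymbol\nu'$. The cases $\alpha=0$ and $1/2$ are the metallic armchair ribbon and the mass confined ribbon of ref.~\cite{T06}.

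Equation (\ref{main2}) is therefore the complete list of possible spectra. The same example shows that the constant in (\ref{main1}) is optimal for every $b$. Indeed, $b$ metallic ribbons in parallel have $g\to0$ and $G\to2be^2/h$ as their length grows.

Poisson summation of (\ref{main2}), with $\int e^{ik\lambda}\sech^2\lambda\,d\lambda=\pi k/\sinh(\pi k/2)$, gives the exact conductance
\begin{equation}
G=\frac{4e^2}{\pi h}\,g\left[1+2\sum_{l=1}^\infty\frac{\pi lg}{\sinh\pi lg}\cos2\pi l\alpha\right].
\label{G}
\end{equation}
For large $g$ the relative deviation from Ohm's law is at most about $4\pi g\,e^{-\pi g}$. At $g=3$ it is below $0.31\%$ for any disorder.

We can also find the extreme values of $G$. The sum $\sum_n\sech^2(\lambda+\pi n/g)$ is an even elliptic function of $\lambda$, with periods $\pi/g$ and $i\pi$ and one double pole per cell. Its derivative has only the three zeros imposed by symmetry, at $0$, $\pi/2g$ and $\pi/2g+i\pi/2$. So $G$ is monotonic for $0\le\alpha\le1/2$, and by (\ref{G}) it is largest at $\alpha=0$. The optimal bounds are
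\begin{equation}
\sum_{n\in\mathbb Z}\sech^2\frac{\pi(n+\frac12)}{g}\ \le\ \frac{G}{2e^2/h}\ \le\ \sum_{n\in\mathbb Z}\sech^2\frac{\pi n}{g}.
\label{bounds}
\end{equation}
In particular $G\ge(4e^2/h)e^{-\pi/g}$. In a long ribbon with $g=W/L$, no arrangement of defects and edges makes $G$ decay faster than $e^{-\pi L/W}$.

If $\mathbf A$ and $B$ commute with $\tau_z$, each valley is a problem with $N=1$. Equation (\ref{ladder}) and the symmetry $\lambda\to-\lambda$ still apply to it, and they force $\alpha=0$ or $1/2$. By the continuity in (iv), $\alpha$ cannot change when such disorder is switched on. At fixed $g$, conductance fluctuations thus require intervalley scattering.

\subsection{The minimal conductivity}

In the model of ref.~\cite{CV} the metric is $e^\Lambda(dx^2+dy^2)$ on the whole plane. A rectangle in these coordinates has $g=W/L$ for any number and arrangement of defects. Equation (\ref{G}) gives, for every $L$ and uniformly in the disorder,
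\begin{equation}
\sigma=\lim_{W/L\to\infty}\frac{L}{W}\,G=\frac{4e^2}{\pi h}.
\label{sigma}
\end{equation}

For general ripples the metric $\gamma_{ij}$ is not isothermal in the laboratory coordinates, and the Fermi velocity is locally anisotropic. Then $g$ is the conductance of a flat classical film with conductivity tensor $M=\sqrt{\det\gamma}\,\gamma^{-1}$, which has $\det M=1$. Assume that $M$ is a bounded, stationary and ergodic random field.

We use two standard results of homogenization theory \cite{JKO,KD}. First, when a rectangle is dilated to infinite size, its conductance converges almost surely to that of a constant, nonrandom tensor $M^*$. Second, in two dimensions the effective tensor of $M/\det M$ is $M^*/\det M^*$. Since $\det M=1$, the second result forces $\det M^*=1$. Along the principal axes the first gives $g\to M^*_{xx}W/L$. Letting $W/L\to\infty$ afterwards, we find from (\ref{main1})
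\begin{equation}
\sigma_{xx}=\frac{4e^2}{\pi h}M^*_{xx},\qquad
\sigma_{xx}\,\sigma_{yy}=\Big(\frac{4e^2}{\pi h}\Big)^2 .
\label{det}
\end{equation}
If the statistics of the metric are invariant under a rotation of order three or more, then $M^*=1$. In that case (\ref{sigma}) holds for ripples of any amplitude. No statistical assumption on $\mathbf A$ or $B$ is needed.

\section{Discussion and open questions}
\label{disc}

We have obtained the zero energy transport of curved graphene with topological defects and disordered edges sample by sample. The value $\sigma_0$ was known for wide flat samples with gauge field disorder \cite{OGM06,S09,HT}. To our knowledge the exact spectrum (\ref{main2}) for disordered edges, the bounds (\ref{bounds}) and the topological bound (\ref{dorokhov})--(\ref{main1}) are new. They hold at every aspect ratio, and they prove the independence of the edges that is usually assumed for $W\gg L$.

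The results exclude a regime with conductivity inversely proportional to the density of defects. A diffusive sample with $\sigma\ne\sigma_0$ would have $G\simeq\sigma W/L$, and this violates (\ref{main1}) once $W/L$ is large. The Drude value of ref.~\cite{CV} is therefore not the conductivity at any intermediate length. The long range correlations of $\Lambda$ play no role, because $\Lambda$ cancels from the zero mode equation and from the current through the contacts. They may still strongly affect the density of states, which we have not studied.

Our treatment is limited to noninteracting electrons at zero energy and temperature, in the continuum and with ideal contacts. Doping, electrostatic potentials and mass terms couple $\psi_+$ to $\psi_-$ in the bulk and destroy the symmetry (\ref{action}). The atomic core of a real defect will in general produce such terms. A conductance outside the bounds found here must be attributed to effects of this kind, or to the contacts, and cannot come from curvature and gauge fields alone.

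A core that breaks the symmetry can be modeled as a small hole with the condition (\ref{edge}). By (\ref{b}) and (\ref{main1}), each such core adds at most $4e^2/h$ to the allowed deviation. This says little at a finite density of cores, and that problem remains open. We have also not computed the distribution of $\alpha$ for a given ensemble of defects and edges. By (\ref{main2}) it would determine all the mesoscopic fluctuations at fixed $g$.

\appendix
\section{Properties of the space of zero modes}
\label{app}

Spaces of the type of $\cH$ are known in operator theory as Hardy spaces of vector bundles \cite{AD}. We derive here the four statements of Section~\ref{modes}.

{\it (i) A basis of solutions.} Extend $B$ smoothly to a neighborhood of the edges in $\Sigma$. Put $\psi_+$ on the first sheet of $\tS$ and $\psi_-$ on the second. In a chart around an edge point define
\begin{equation}
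\Psi(x,y)=\begin{cases}\psi_+(x,y),&y\ge0,\\ (B^{-1}\psi_-)(x,-y),&y\le0 .\end{cases}
\end{equation}
These charts define a vector bundle of rank $N$ on $\tS$. Condition (\ref{edge}) says that $\Psi$ is continuous. Equation (\ref{zero}) takes the form $\bar\partial\Psi=\mathcal A\Psi$, with $\mathcal A$ bounded and piecewise smooth. We extend the bundle, and $\mathcal A$ as a bounded field, to a slightly larger open surface.

On a small disc the Cauchy transform $\mathcal C$ is a right inverse of $\bar\partial$ that maps bounded functions to continuous ones, with norm proportional to the radius. Iteration of $U=1+\mathcal C(\mathcal AU)$ then gives a continuous invertible matrix solution $U$. A continuous $\Psi$ is a solution exactly when $U^{-1}\Psi$ is holomorphic; across the edges this follows from Morera's theorem. The solutions are thus the sections of a holomorphic vector bundle.

Every holomorphic vector bundle on a noncompact Riemann surface is trivial (ref.~\cite{For}, Theorem 30.4). So there are solutions $e_1,\dots,e_N$ that are linearly independent at every point of $\tS$, including its boundary. The continuous solutions are the sums $\sum_jf_je_j$ with $f_j$ holomorphic and continuous up to the boundary. On the contacts the norm of such a sum is equivalent to the $L^2$ norm of $(f_j)$. Taking closures gives (i).

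{\it (ii) Unitarity.} For two solutions define a one-form $\omega(\phi,\psi)$ on $\tS$, equal to $\phi_-^\dagger\psi_+\,dz$ on the first sheet and to $\phi_+^\dagger\psi_-\,d\bar z$ on the second. It is holomorphic on each sheet by (\ref{zero}). It is continuous across the edges because $B=B^\dagger$. The inward current through the contacts is
\begin{equation}
\langle\phi,J\psi\rangle=i\oint_{\partial\tS}\omega(\phi,\psi),
\label{flux}
\end{equation}
which vanishes by Cauchy's theorem. Thus $J\cH\subset\cH^\perp$.

Conversely, let $\psi$ be a square integrable spinor on the contacts with $J\psi\perp\cH$, and expand it there as $\psi=\sum_jc_je_j$. Formula (\ref{flux}) is an identity between boundary values, so it still applies. Take $\phi=fe_i$ with $f$ holomorphic. Then $\omega(fe_i,\psi)=f^*\omega(e_i,\psi)$, where $f^*=(\bar f_-,\bar f_+)$ again runs over all holomorphic functions. So the form $\sum_j\omega(e_i,e_j)c_j$ integrates to zero against all of them.

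By the converse of Cauchy's theorem on a bordered Riemann surface \cite{Read}, a square integrable form with this property is the boundary value of a holomorphic differential of class $H^2$. The matrix $\omega(e_i,e_j)$ is holomorphic, and it is continuous and invertible up to the boundary. Hence $c_j\in H^2$ and $\psi\in\cH$. This proves $\cH^\perp=J\cH$.

Since $\langle\psi,J\psi\rangle=0$ on $\cH$, this space is the graph of an isometry between closed subspaces of incoming and outgoing amplitudes. An incoming amplitude orthogonal to the domain of the isometry lies in $\cH^\perp=J\cH$, and so in $\cH$. It has no outgoing part and must vanish. The same argument applies to the range. Thus $S$ is unitary.

{\it (iii) The index.} Let $f$ be meromorphic on the closed surface used to prove (\ref{ZQ}), with no poles on $\partial\tS$ and $Q$ poles inside $\tS$. By (i), $f$ maps a subspace of $\cH$ of codimension $NQ$ into $\cH$. So $(1-P)fP$ has finite rank.

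The boundary values of these functions form an algebra with unit. It separates points by the Riemann--Roch theorem. It is closed under conjugation, because $\bar f=\overline{f\circ\rho}$ on the boundary. By the Stone--Weierstrass theorem it is dense among the continuous functions. Hence $(1-P)fP$ is compact for every continuous $f$, and by taking adjoints so is $[P,f]$.

Suppose that the meromorphic $f$ has no zeros on the boundary and $Z$ zeros inside $\tS$. It then maps the subspace of codimension $NQ$ bijectively onto one of codimension $NZ$. Therefore $\ind\hat f=NQ-NZ=-Nw(f)$. For any continuous $f$ without zeros, $\widehat{1/f}$ inverts $\hat f$ up to compact operators. Both $\ind\hat f$ and $w(f)$ are locally constant in $f$, and the formula follows by density.

{\it (iv) The reflection matrix.} By (iii) and (\ref{KK}) the operators $t$ and $t'$ are compact, so $r$ is Fredholm.

Let $(\mathbf A',B')$ tend smoothly to $(\mathbf A,B)$. Extend $B'B^{-1}$ from the edges to a matrix $R$ on $\Sigma$ that tends to $1$ with its first derivatives. If $\psi$ solves the primed problem, then $(\psi_+,R^{-1}\psi_-)$ obeys the unprimed edge condition. Its coefficients in the basis $e_j$ satisfy $\bar\partial f=\delta\mathcal A\,f$, with $\sup|\delta\mathcal A|\to0$.

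On $\tS$ the operator $\bar\partial$ has a right inverse $\mathcal C$, given by a global Cauchy kernel \cite{BS}, which is bounded from $L^\infty$ to the continuous functions. Iteration of $U=1+\mathcal C(\delta\mathcal A\,U)$ then gives a basis $e_j'$ of the primed problem that tends uniformly to $e_j$. So $\cH'$ is the image of $\cH$ under a multiplication operator that tends to $1$ in norm. It follows that $P$ is norm continuous. So is $S$, which is twice the block of $P$ from incoming to outgoing amplitudes. Hence $\ind r$ is invariant under deformations.

The invertible Hermitian matrices of signature zero retract onto a complex Grassmannian, which is connected and simply connected. We can therefore deform $B$, on open and closed edges alike, to the constant matrix $\tau_x\otimes1_{N/2}$. We also deform $\mathbf A$ to zero. In the resulting problem $\Gamma=\sigma_z\tau_z$ maps solutions to solutions, commutes with $\epsilon$ and anticommutes with $J$. Thus $S^\dagger=\Gamma S\Gamma$ and $r^\dagger=\Gamma r\Gamma$. This gives $\ind r=\ind r^\dagger=-\ind r$, and so $\ind r=0$.

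\end{document}
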